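\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\boC}{\mathbb C}
\newcommand{\boF}{\mathbb F}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\boZ}{\mathbb Z}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title[Integral closure of a divisorial domain]
{Matlis equivalence and the integral closure \\ of a divisorial domain}
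\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a negative answer to Heinzer's 1968 question whether the
integral closure of a divisorial domain is a Pr\"ufer domain.
 Every complete Noetherian local domain of characteristic zero is shown
to be an integral birational extension of a local domain which is
reflexive in the sense of Matlis, hence divisorial.
 For $\boC[[x,y]]$, this subring is coherent and its maximal ideal has
two generators.
 There is also a countable counterexample.
 More generally, in a field with enough derivations, the integral
closures of reflexive domains are exactly the integral closures of
domains whose proper quotient rings are linearly compact.
 The construction applies the first Matlis category equivalence to
the minimal injective cogenerator.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

 This paper uses the Matlis equivalence between divisible comodules and
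torsionfree contramodules to answer a question in multiplicative ideal
theory.
 We begin by recalling the terms in which the question is asked.

 Let $R$ be a commutative domain with the field of fractions~$Q$.
 For a nonzero fractional ideal $I$, put
$R:I=\{q\in Q\mid qI\subset R\}$.
 The domain $R$ is called \emph{divisorial} if $R:(R:I)=I$ for every
nonzero ideal~$I$; in other words, if all the ideals of $R$ are
reflexive modules.
 It is called \emph{reflexive} if all the submodules of finitely
generated free $R$-modules are reflexive.
 So reflexive domains are divisorial.

 Both classes originate in the duality theory of Gorenstein rings.
 By the work of Bass~\cite{Bass} and Matlis~\cite{Mat68}, a Noetherian
domain is divisorial if and only if it is reflexive, and if and only if
it is Gorenstein of Krull dimension at most~$1$.
 Its integral closure is then a Dedekind domain.
 Heinzer~\cite{Hei} took up the non-Noetherian case in 1968.
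 He proved that an integrally closed divisorial domain is a Pr\"ufer
domain, and raised the following question:
\emph{is the integral closure of every divisorial domain a Pr\"ufer
domain?}

 The structure of divisorial and reflexive domains was investigated
further by Bazzoni and Salce~\cite{BS} and by Bazzoni~\cite{Baz}.
 The answer is positive for Noetherian domains, and by Heinzer's theorem
it is positive for the totally divisorial and Warfield domains
of~\cite{BS}, all of whose overrings are divisorial.
 To the best of our knowledge, the general question has remained open,
and so has its special case for reflexive domains.

 We show that the answer is negative, even for coherent local reflexive
domains.
 The power series ring $\boC[[x,y]]$ is the integral closure of such
a domain, whose maximal ideal is generated by two elements
(Theorem~\ref{power-series}).
 In fact, \emph{every} complete normal Noetherian local domain of
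characteristic zero, of any dimension, is the integral closure of
a reflexive domain (Corollary~\ref{complete-cor}).
 There are examples in every positive characteristic as well, and there
is a countable coherent divisorial domain whose integral closure is
a two-dimensional regular local ring (Theorem~\ref{countable}).

 These examples come from a general description.
 Every proper quotient ring of a reflexive domain is linearly compact.
 We prove that, as far as the integral closure is concerned, this is
the \emph{only} restriction, provided that the field of fractions has
enough derivations (Theorem~\ref{reflexive-main}).
 The proviso is satisfied by all uncountable fields of characteristic
zero.

 The idea of the proof is as follows.
 A domain is reflexive exactly when its quotients by nonzero principal
ideals are injective cogenerators over themselves.
 Let $S$ be a complete Noetherian local domain, and let $E$ be
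the injective envelope of its residue field.
 For $0\ne c\in S$, denote by $E[c]$ the kernel of $c$ in~$E$.
 The trivial extension $S/cS\ltimes E[c]$ is an injective cogenerator
over itself, whatever the dimension of~$S$.
 One would like all these rings to be quotients of a single ring by
nonzero-divisors.
 Such a ring is supplied by the first Matlis category
equivalence~\cite[Theorem~3.4]{Mat64}, which we use in the form given to
it by Bazzoni and Positselski~\cite[Theorem~1.3]{BP}.
 It transforms the divisible comodule $E$ into a torsionfree
contramodule $C$ with $C/cC\cong E[c]$, and the ring we want is
$S\ltimes C$.
 It remains to find a dense subdomain of $S\ltimes C$, and this is done
with a derivation.

 The use of derivations to construct domains with nonreduced completions
goes back to Ferrand and Raynaud~\cite{FR} and Goodearl and
Lenagan~\cite{GL}.
 The work closest to our last step is Olberding's theory of twisted
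subrings~\cite{Olb}, from which we take the idea of approximating
a trivial extension $S\ltimes N$ by the graph of a derivation.
 In~\cite{Olb} the derivation vanishes on a large subring, and
the strongly twisted subrings of dimension greater than one are
constructed in positive characteristic.
 We need only the density of the graph, which can be achieved in
characteristic zero, too.
 The main new point is the choice of the module~$N$.
 Self-injective trivial extensions of the kind used here go back to
Osofsky~\cite{Os}.

 Section~\ref{criteria-secn} collects criteria for divisoriality and
reflexivity, most of which are well known.
 The construction is carried out in Section~\ref{construction-secn} and
applied to reflexive domains in Section~\ref{reflexive-secn}.
 In Sections~\ref{noetherian-secn} and~\ref{coherence-secn} we study it
for a Noetherian local domain~$S$.
 The last section contains the explicit examples.

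\Section{Divisorial and Reflexive Domains} \label{criteria-secn}

 All rings are commutative, and from now on \emph{domains are assumed
not to be fields}.
 For a module $M$ over a ring $A$, we write $M[I]$ or $M[a]$ for
the submodule annihilated by an ideal $I$ or an element~$a$.
 The \emph{trivial extension} $A\ltimes M$ is the group $A\oplus M$ with
the product $(a,m)(a',m')=(aa',\,am'+a'm)$.
 We consider $A$ as a subring and $M$ as an ideal in it.

 A ring $A$ is called a \emph{dual ring} if $\ann(\ann J)=J$ for all
ideals $J\subset A$.
 Equivalently, every cyclic $A$-module embeds into a product of copies
of~$A$.
 A ring $A$ is called a \emph{PF ring} (pseudo-Frobenius) if it is
an injective cogenerator of the category of $A$-modules.
 Thus PF rings are dual rings.
 A ring is \emph{linearly compact} if a system of congruences
$x\equiv a_i\pmod{I_i}$ has a solution whenever each of its finite
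subsystems has one.
 This property passes to quotient rings.

 We will use Matlis' theorem that a domain $R$ with the field of
fractions $Q$ is reflexive if and only if $Q/R$ is an injective
cogenerator of the category of $R$-modules~\cite[Theorem~2.1]{Mat68}.

\begin{prop} \label{criteria}
 Let $R$ be a domain.  Then \par
\textup{(a)} $R$ is divisorial if and only if $R/rR$ is a dual ring for
all\/ $0\ne r\in R$; \par
\textup{(b)} $R$ is reflexive if and only if $R/rR$ is a PF ring for
all\/ $0\ne r\in R$; \par
\textup{(c)} $R$ is coherent if and only if $R/rR$ is coherent for
all\/ $0\ne r\in R$.
\end{prop}

\begin{proof}
 Part~(a): let $I$ be an ideal and $0\ne r\in I$.
 Put $I'=\{a\in R\mid aI\subset rR\}$.
 Since $r(R:I)\subset R$, we have $I'=r(R:I)$.
 Hence $R:(R:I)=\{q\in Q\mid qI'\subset rR\}$, and this set is contained
in $R$ because $r\in I'$.
 So $R:(R:I)$ is the preimage in $R$ of the double annihilator of
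the ideal $I/rR\subset R/rR$.

 Part~(b): put $L=Q/R$, so that $\Hom_R(R/rR,L)=L[r]\cong R/rR$.
 If $L$ is an injective cogenerator over $R$, then $L[r]$ is one
over~$R/rR$.

 Conversely, assume that all the rings $R/rR$ are PF, and let
$f\colon I\rarrow L$ be a morphism defined on a nonzero ideal.
 Choose $0\ne a\in I$ and $0\ne b\in R$ with $bf(a)=0$, and put $r=ab$.
 Then $f(r)=0$, and $rf(x)=bxf(a)=0$ for all $x\in I$.
 So $f$ induces a morphism of $R/rR$-modules $I/rR\rarrow L[r]$, which
extends to~$R/rR$.
 By Baer's criterion, $L$ is injective.
 Every simple $R$-module is annihilated by some $r\ne0$, and therefore
embeds into $L[r]$.
 Thus $L$ is a cogenerator.

 Part~(c): let $I$ be a finitely generated ideal and $0\ne r\in I$.
 As $rR\cong R$, the module $I$ is finitely presented if and only if
$I/rR$ is finitely presented over~$R$, or equivalently, over~$R/rR$.
\end{proof}

\begin{lem} \label{divisors}
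 Let $b$ and $b'$ be nonzero-divisors in a ring~$B$.
 If $B/bb'B$ is a dual ring, a PF ring, or a coherent ring, then $B/bB$
has the same property.
\end{lem}

\begin{proof}
 Put $A=B/bb'B$ and $\overline A=B/bB=A/bA$.
 Multiplication by~$b'$ identifies $\overline A$ with
$A[b]=\Hom_A(\overline A,A)$.
 This proves the assertion for PF rings.
 An $\overline A$-module embedded into a product of copies of $A$ lies
in the product of copies of $A[b]$, which proves it for dual rings.
 Finally, coherence passes to quotients by finitely generated ideals.
\end{proof}

\begin{lem} \label{trivial-extension}
 Let $E$ be an injective cogenerator over a ring $A$ such that
the natural map $A\rarrow\End_A(E)$ is an isomorphism.  Then \par
\textup{(a)} $A\ltimes E$ is a PF ring; \par
\textup{(b)} $|E|\le\max(|A|,\aleph_0)$.
\end{lem}

\begin{proof}
 Part~(a): put $\Lambda=A\ltimes E$.
 The coinduced module $\Hom_A(\Lambda,E)$ is an injective cogenerator
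over~$\Lambda$.
 The $\Lambda$-linear map $\Lambda\rarrow\Hom_A(\Lambda,E)$ taking $1$ to
the projection $\Lambda\rarrow E$ sends $(a,e)$ to the morphism
$(a',e')\longmapsto ae'+a'e$.
 It is bijective because $\End_A(E)=A$.

 Part~(b): put $\kappa=\max(|A|,\aleph_0)$ and suppose that
$|E|>\kappa$.
 Then $E$ has a strictly increasing chain of submodules
$(E_\alpha)_{\alpha<\kappa^+}$, each of cardinality at most~$\kappa$.
 A nonzero morphism $E_{\alpha+1}/E_\alpha\rarrow E$ extends to
$E/E_\alpha$, and so provides an element $a_\alpha\in A$ with
$a_\alpha E_\alpha=0\ne a_\alpha E_{\alpha+1}$.
 These $\kappa^+$ elements of $A$ are pairwise distinct,
a contradiction.
\end{proof}

 The next lemma is a special case of a theorem of M\"uller~\cite{Mu}.

\begin{lem} \label{pf-compact}
 Every PF ring $A$ is linearly compact.
\end{lem}

\begin{proof}
 Let $x\equiv a_i\pmod{I_i}$ be a finitely solvable system.
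 The rule $\sum b_i\longmapsto\sum b_ia_i$, where $b_i\in\ann I_i$ and
the sums are finite, defines a morphism $\sum_i\ann I_i\rarrow A$.
 Indeed, if $a'$ solves the congruences involved in such a sum, then
$\sum b_ia_i=(\sum b_i)a'$.
 By self-injectivity, this morphism is the multiplication by some
$a\in A$.
 Then $a-a_i\in\ann(\ann I_i)=I_i$ for all~$i$.
\end{proof}

\Section{The Subring Associated with a Divisible Comodule}
\label{construction-secn}

 Let $S$ be a domain with the field of fractions~$Q$, and let
$u\colon S\rarrow Q$ be the inclusion, which is a flat ring epimorphism.
 In the terminology of~\cite{BP}, the \emph{$u$-comodules} are
the torsion $S$-modules, and the \emph{$u$-divisible} modules are
the quotients of $Q$-vector spaces.
 For a $u$-divisible $u$-comodule $T$, put
$$
 C=\Hom_S(Q/S,\,T) \qquad\text{and}\qquad W=\Hom_S(Q,T).
$$
 So $C$ is the $u$-torsionfree $u$-contramodule corresponding to $T$
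under the first Matlis equivalence~\cite[Theorem~1.3]{BP}.
 The group $W$ is a $Q$-vector space under the action
$(q\phi)(x)=\phi(qx)$, and evaluation at~$1$ gives the short exact
sequence on which the equivalence is based,
\begin{equation} \label{matlis-sequence}
 0\rarrow C\rarrow W\rarrow T\rarrow0.
\end{equation}

 Let $0\ne c\in S$.
 An element $\phi\in W$ belongs to $cC$ if and only if
$\phi(1/c)=(c^{-1}\phi)(1)=0$.
 Therefore, evaluation at~$1/c$ induces isomorphisms of $S$-modules
\begin{equation} \label{matlis-quotients}
 W/cC\cong T \qquad\text{and}\qquad C/cC\cong T[c].
\end{equation}
 Consider the ring $B=S\ltimes C$.
 The nonzero elements $c\in S$ are nonzero-divisors in $B$, and
by~\eqref{matlis-quotients} we have
\begin{equation} \label{B-quotients}
 B/cB\,\cong\,S/cS\ltimes T[c].
\end{equation}

 Denote by $\Omega_Q$ the $Q$-vector space of K\"ahler differentials of
$Q$ over~$\boZ$.
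 We will say that the field $Q$ has \emph{enough derivations} if
$\dim_Q\Omega_Q=|Q|$.

\begin{ex} \label{enough-derivations}
 In characteristic zero, $\dim_Q\Omega_Q$ is the transcendence degree of
$Q$ over~$\boQ$.
 So $Q$ has enough derivations if and only if this degree is infinite.
 In particular, all uncountable fields of characteristic zero have
enough derivations.
\end{ex}

\begin{thm} \label{construction}
 Assume that $Q$ has enough derivations, and let $T$ be a $u$-divisible
$u$-comodule with $|T|\le|S|$.
 Then there exist a subring $R\subset S$ and a ring homomorphism
$\sigma\colon R\rarrow B$, whose first component is the inclusion
$R\rarrow S$, with the following properties: \par
\textup{(a)} the field of fractions of $R$ is $Q$, the ring $S$ is
integral over $R$, and the map\/ $\Spec S\rarrow\Spec R$ is
a homeomorphism; \par
\textup{(b)} the $R$-module $S/R$ is isomorphic to~$T$; \par
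\textup{(c)} for every\/ $0\ne c\in S$, one has $B=\sigma(R)+cB$, and
there exists\/ $0\ne r\in R$ such that $\sigma(r)\in cB$; \par
\textup{(d)} for every\/ $0\ne r\in R$, the element $\sigma(r)$
divides $r^2$ in $B$, and $\sigma$ induces an isomorphism
$R/rR\cong B/\sigma(r)B$.
\end{thm}

 The map $\sigma$ will be the graph of the derivation provided by
the following lemma.

\begin{lem} \label{dense-derivation}
 Under the assumptions of the theorem, there is a derivation
$D\colon Q\rarrow W$ such that for all $s\in S$, \ $\phi\in W$, and\/
$0\ne c\in S$ one can find an element\/ $0\ne z\in S$ with
$$
 z-s\in cS \qquad\text{and}\qquad Dz-\phi\in cC.
$$
\end{lem}

\begin{proof}
 Put $\kappa=|Q|=|S|$.
 Enumerate the set $S\times(S\setminus\{0\})\times T$ as
$(s_\alpha,c_\alpha,t_\alpha)_{\alpha<\kappa}$.
 We choose recursively elements $z_\alpha\in s_\alpha+c_\alpha S$ whose
differentials $dz_\alpha\in\Omega_Q$ are linearly independent.

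 At the step $\alpha$, the span $\Omega'$ of the $dz_\beta$ with
$\beta<\alpha$ is a proper subspace of $\Omega_Q$, since its dimension
is less than~$\kappa$.
 Write $s=s_\alpha$ and $c=c_\alpha$, and suppose that
$d(s+cy)\in\Omega'$ for all $y\in S$.
 Taking $y=0$ and $y=1$, we get $ds$, $dc\in\Omega'$.
 Then $c\,dy=d(s+cy)-ds-y\,dc\in\Omega'$ for all $y\in S$.
 This is impossible, as the elements $dy$ span~$\Omega_Q$.
 So $z_\alpha$ can be chosen, and $z_\alpha\ne0$ because
$dz_\alpha\ne0$.

 By~\eqref{matlis-quotients}, there are $\phi_\alpha\in W$ with
$\phi_\alpha(1/c_\alpha)=t_\alpha$.
 Choose a $Q$-linear map $\Omega_Q\rarrow W$ taking $dz_\alpha$
to~$\phi_\alpha$ for all~$\alpha$, and let $D$ be the corresponding
derivation.
 Given $s$, $\phi$, and~$c$, take the index $\alpha$ of the triple
$(s,c,\phi(1/c))$.
 Then $Dz_\alpha-\phi$ vanishes at~$1/c$, so it belongs to~$cC$.
\end{proof}

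\begin{proof}[Proof of Theorem~\ref{construction}]
 Since $D$ is a derivation, the formula $\sigma(q)=(q,Dq)$ defines a ring
homomorphism $\sigma\colon Q\rarrow Q\ltimes W$.
 The ring $B$ is a subring of $Q\ltimes W$, and we put
$$
 R=\sigma^{-1}(B)=\{z\in S\mid Dz\in C\}.
$$

 Part~(c): given $(s,\phi)\in B$, Lemma~\ref{dense-derivation} provides
$0\ne z\in S$ with $\sigma(z)-(s,\phi)\in cB$.
 Then $\sigma(z)\in B$, so $z\in R$.
 This proves the first assertion, and the second one is the case
$(s,\phi)=0$.

 Part~(d): we have $(r,Dr)(r,-Dr)=(r^2,0)$, and both factors belong
to~$B$.
 Hence $r^2B\subset\sigma(r)B$, and the map $R/rR\rarrow B/\sigma(r)B$ is
surjective by part~(c).
 If $z\in R$ and $\sigma(z)\in\sigma(r)B$, then
$\sigma(z/r)=\sigma(r)^{-1}\sigma(z)\in B$, so $z\in rR$.
 Thus the map is also injective.

 Part~(b): the map $S\rarrow T$ taking $z$ to $(Dz)(1)$ has the
kernel~$R$ by~\eqref{matlis-sequence}.
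 It is $R$-linear, since $D(rz)=r\,Dz+z\,Dr$ and $z\,Dr\in C$ for
$r\in R$ and $z\in S$.
 It is surjective by Lemma~\ref{dense-derivation} with $c=1$.

 Part~(a): let $q\in Q$.
 As the $S$-modules $Q/S$ and $W/C\cong T$ are torsion, there is
$0\ne c\in S$ with $c\,\sigma(q)\in B$.
 Choose $0\ne r\in R$ with $\sigma(r)\in cB$.
 Then $\sigma(rq)\in B$, that is, $rq\in R$.
 So $Q$ is the field of fractions of~$R$.

 Now let $z\in S$, and choose $0\ne c\in S$ with $c\,Dz\in C$.
 By part~(c) we have $S=R+cS$, so $z=r+y$ with $r\in R$ and $y\in cS$.
 Then $D(y^2)=2y\,Dz-2y\,Dr\in C$, and therefore $(z-r)^2=y^2\in R$.
 Thus $S$ is integral over $R$, and the map $\Spec S\rarrow\Spec R$ is
closed and surjective.

 Finally, a nonzero prime ideal $\p\subset S$ has nonzero intersection
with~$R$.
 For any $0\ne c\in\p\cap R$, the equation $S=R+cS$ implies
$\p=(\p\cap R)+cS$.
 Hence $\p$ is determined by $\p\cap R$, and the map of spectra is
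injective.
\end{proof}

 We will call any ring $R$ as in Theorem~\ref{construction}
a \emph{subring associated with~$T$}.

\begin{cor} \label{transfer}
 A subring $R\subset S$ associated with $T$ is divisorial, reflexive, or
coherent if and only if the rings $S/cS\ltimes T[c]$ are, respectively,
dual, PF, or coherent for all\/ $0\ne c\in S$.
\end{cor}

\begin{proof}
 Consider two families of elements of~$B$: the nonzero elements
$c\in S$, and the elements $\sigma(r)$ with $0\ne r\in R$.
 By Theorem~\ref{construction}(c--d), every member of either family
divides a member of the other one.
 In particular, all of them are nonzero-divisors.
 By Lemma~\ref{divisors}, each of the three properties holds for all
the rings $B/cB$ if and only if it holds for all the rings
$B/\sigma(r)B\cong R/rR$.
 It remains to use~\eqref{B-quotients} and Proposition~\ref{criteria}.
\end{proof}

\Section{Integral Closures of Reflexive Domains} \label{reflexive-secn}

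 We need the following facts about a linearly compact commutative
ring~$A$.
 It has only finitely many maximal ideals~\cite{Zel}.
 If $E$ is the direct sum of the injective envelopes of its simple
modules, one for each maximal ideal, then the natural map
$A\rarrow\End_A(E)$ is an isomorphism.
 This is \'Anh's theorem~\cite{Anh} that $A$ has a Morita duality,
combined with M\"uller's result~\cite{Mu} on dualities of commutative
rings.
 For a complete Noetherian local ring it is the classical theorem of
Matlis~\cite[Theorem~3.7]{Mat58}, and only this case is needed for
the counterexamples.

\begin{thm} \label{reflexive-main}
 Let $Q$ be a field with enough derivations. \par
\textup{(a)} Let $S$ be a domain with the field of fractions $Q$ such
that $S/I$ is linearly compact for every nonzero ideal~$I$.
 Then $S$ contains a reflexive domain $R$ with the field of fractions
$Q$ such that $S$ is integral over $R$ and the map\/
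$\Spec S\rarrow\Spec R$ is a homeomorphism. \par
\textup{(b)} A domain with the field of fractions $Q$ is the integral
closure of a reflexive domain if and only if it is the integral closure
of a domain all of whose proper quotient rings are linearly compact.
\end{thm}

\begin{proof}
 Part~(a): let $T=\bigoplus_\n E_S(S/\n)$ be the direct sum of
the injective envelopes of the simple $S$-modules.
 Injective modules are $u$-divisible, because morphisms from $S$ into
them extend to~$Q$.
 The module $E_S(S/\n)$ is torsion, since otherwise it would contain
a copy of $S$, which has no simple submodules.
 So $T$ is a $u$-divisible $u$-comodule.

 Let $0\ne c\in S$.
 The module $E_S(S/\n)[c]$ vanishes when $c\notin\n$, and it is
the injective envelope of $S/\n$ over $S/cS$ when $c\in\n$.
 By the facts recalled above, $T[c]$ is an injective cogenerator over
$S/cS$ with the endomorphism ring~$S/cS$.
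 Lemma~\ref{trivial-extension}(b) gives $|T[c]|\le|S|$.
 As $T$ is the union of the submodules $T[c]$, it follows that
$|T|\le|S|$.

 Thus Theorem~\ref{construction} provides a subring $R\subset S$
associated with~$T$.
 The rings $S/cS\ltimes T[c]$ are PF by
Lemma~\ref{trivial-extension}(a), so $R$ is reflexive by
Corollary~\ref{transfer}.

 Part~(b): the rings $R$ and $S$ in part~(a) have the same integral
closure, which proves the ``if''.
 For the ``only if'', the proper quotient rings of a reflexive domain
are linearly compact by Proposition~\ref{criteria}(b) and
Lemma~\ref{pf-compact}.
\end{proof}

\begin{cor} \label{complete-cor}
 Every complete Noetherian local domain $S$ of characteristic zero is
integral over a local reflexive domain $R$ with the same field of
fractions and the same spectrum.
 If $S$ is normal, then it is the integral closure of~$R$.
\end{cor}

\begin{proof}
 For a nonzero nonunit $t\in S$, the sums $\sum_{i\ge1}\epsilon_it^i$ with
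$\epsilon_i\in\{0,1\}$ are pairwise distinct.
 So $S$ is uncountable, and its field of fractions has enough
derivations by Example~\ref{enough-derivations}.
 Complete Noetherian local rings are linearly compact, hence
Theorem~\ref{reflexive-main}(a) applies.
\end{proof}

 A Noetherian domain of dimension at least~$2$ is not a Pr\"ufer domain.
 So the corollary already answers Heinzer's question.
 Notice that it covers rings of mixed characteristic, such as
$\boZ_p[[x]]$.

\Section{When is the Associated Subring Divisorial?}
\label{noetherian-secn}

 In this section and the next one, $S$ is a Noetherian local domain
whose field of fractions has enough derivations.
 We denote by $\n$ its maximal ideal, by $\widehat S$ its completion,
and by $E$ the injective envelope of~$S/\n$.
 The module $E$ is a $u$-divisible $u$-comodule.
 It is the union of the finite length modules $E[\n^i]$, so $|E|\le|S|$.
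 We fix a subring $R\subset S$ associated with~$E$.
 By Theorem~\ref{construction}(a), it is a local domain; let $\m$ be
its maximal ideal.

\begin{thm} \label{noetherian-main}
\textup{(a)} One has $R_{\p\cap R}=S_\p$ for every nonmaximal prime
ideal\/ $\p\subset S$. \par
\textup{(b)} The domain $R$ is reflexive if and only if the local ring
$S/cS$ is complete for every\/ $0\ne c\in\n$. \par
\textup{(c)} The domain $R$ is divisorial if and only if every ideal
$I\subset\widehat S$ with $I\cap S\ne0$ is generated by $I\cap S$. \par
\textup{(d)} If $S$ is regular of dimension $d\ge2$, then the ideal\/
$\m$ is generated by $d$ elements.
\end{thm}

 The proof of part~(c) requires a lemma.
 Let $A$ be a Noetherian local ring, and let $F$ be the injective
envelope of its residue field.
 Put
$$
 \Lambda=A\ltimes F \qquad\text{and}\qquad
 \widehat\Lambda=\widehat A\ltimes F.
$$
 Since $\widehat A\ot_AF=F$, we have
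$\widehat\Lambda=\widehat A\ot_A\Lambda$.
 So $\widehat\Lambda$ is faithfully flat over~$\Lambda$.
 By Matlis duality and Lemma~\ref{trivial-extension}(a),
$\widehat\Lambda$ is a PF ring.

\begin{lem} \label{dual-criterion}
 The ring $\Lambda$ is dual if and only if every ideal
$I\subset\widehat A$ is generated by $I\cap A$.
\end{lem}

\begin{proof}
 ``If'': let us first check that every ideal $J'\subset\widehat\Lambda$
is generated by $J'\cap\Lambda$.
 Let $I$ be the image of $J'$ in~$\widehat A$.
 Any element of $J'$ lying over an element of $I\cap A$ belongs
to~$\Lambda$.
 So the ideal $(J'\cap\Lambda)\widehat\Lambda\subset J'$ maps onto~$I$.
 It also contains $J'\cap F$, and therefore equals~$J'$.

 Now let $J$ be an ideal of~$\Lambda$.
 Applying the above to the annihilator of $J$ in $\widehat\Lambda$, we
get $\ann_{\widehat\Lambda}(J\widehat\Lambda)=
(\ann_\Lambda J)\widehat\Lambda$.
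 Hence
$$
 \ann_\Lambda(\ann_\Lambda J)
 =\Lambda\cap\ann_{\widehat\Lambda}
 (\ann_{\widehat\Lambda}(J\widehat\Lambda))
 =\Lambda\cap J\widehat\Lambda=J.
$$

 ``Only if'': let $I\subset\widehat A$ be an ideal, and put
$I_0=I\cap A$.
 By Matlis duality, the annihilator of $F[I]$ in $\widehat A$ is~$I$.
 So the annihilator of the ideal $F[I]\subset\Lambda$ is $I_0\oplus F$.
 As $F$ is a faithful $A$-module, the annihilator of $I_0\oplus F$
is~$F[I_0]$.
 If $\Lambda$ is dual, it follows that $F[I]=F[I_0]=F[I_0\widehat A]$,
whence $I=I_0\widehat A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noetherian-main}]
 Part~(a): choose $r\in\m\setminus\p$.
 Every element of $S/R\cong E$ is annihilated by a power of~$r$, so
$R[r^{-1}]=S[r^{-1}]$.

 For parts~(b) and~(c), let $0\ne c\in\n$ and $A=S/cS$.
 Then $E[c]$ is the injective envelope $F$ of the residue field of~$A$.
 By Corollary~\ref{transfer}, we have to decide when all the rings
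$\Lambda=A\ltimes F$ are PF or dual.
 So part~(c) follows from Lemma~\ref{dual-criterion}.
 If $A$ is complete, then $\Lambda=\widehat\Lambda$ is PF.
 Conversely, if $\Lambda$ is PF, then its quotient ring $A$ is linearly
compact by Lemma~\ref{pf-compact}, hence complete.
 This proves part~(b).

 Part~(d): let $x_1$,~\dots,~$x_d$ generate~$\n$.
 The module $C/x_1C\cong E[x_1]$ is injective over the domain $S/x_1S$,
so $x_2$ acts surjectively on it.
 Thus $C=\n C$, and the maximal ideal $\n\oplus C$ of the local ring $B$
is generated by $x_1$,~\dots,~$x_d$.
 By Theorem~\ref{construction}(c), there are $r_i\in R$ with
$\sigma(r_i)-x_i\in x_1^2B$.
 The elements $\sigma(r_i)$ generate the maximal ideal of $B$ by
Nakayama's lemma.
 Since $r_1\ne0$, we have $R/r_1R\cong B/\sigma(r_1)B$, and therefore
$\m=(r_1,\dotsc,r_d)$.
\end{proof}

\Section{Coherence in Dimension Two} \label{coherence-secn}

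 A Noetherian divisorial domain has dimension one.
 The next theorem will show that coherence imposes no such restriction,
even when the spectrum is Noetherian.

\begin{thm} \label{coherent-main}
 In the setting of Section~\ref{noetherian-secn}, assume that
$\widehat S$ is a normal domain of dimension\/~$2$.
 Then the domain $R$ is coherent.
\end{thm}

 We deduce the theorem from a statement about trivial extensions.

\begin{lem} \label{coherent-lemma}
 Let $A$ be a complete Noetherian local ring with the maximal
ideal\/~$\n$, and let $F$ be the injective envelope of $A/\n$.
 Assume that $A_\p$ is a dual ring for every prime ideal\/ $\p\ne\n$.
 Then the ring $\Lambda=A\ltimes F$ is coherent.
\end{lem}

\begin{proof}
 By Chase's criterion~\cite[Theorem~2.2]{Ch}, a ring is coherent if
the annihilator of every element and the intersection of any two
finitely generated ideals are finitely generated.
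 The ring $\Lambda$ is dual by Lemma~\ref{trivial-extension}(a), so
$J_1\cap J_2=\ann(\ann J_1+\ann J_2)$ for all ideals $J_1$, $J_2$.
 Hence it suffices to prove that the annihilator $J'$ of a finitely
generated ideal $J\subset\Lambda$ is finitely generated.

 Let $(a_1,e_1)$,~\dots, $(a_m,e_m)$ generate~$J$, and put
$I=(a_1,\dotsc,a_m)\subset A$.
 Then $J'\cap F=F[I]$.
 Denoting by $H$ the image of $J'$ in $A$, we have $J'F=HF$ and a short
exact sequence of $A$-modules
$$
 0\rarrow F[I]/HF\rarrow J'/J'F\rarrow H\rarrow0.
$$
 As the ideal $F\subset\Lambda$ is nilpotent, $J'$ is finitely generated
whenever $J'/J'F$ is.
 So it is enough to show that $F[I]/HF$ has finite length.

 Choose $l$ such that $\n^le_i=0$ for all~$i$, and put
$H_0=\n^l\ann_AI$.
 Then $(b,0)\in J'$ for all $b\in H_0$, so $H_0\subset H$.
 Generators of $H_0$ define an exact sequence
$0\rarrow\ann_AH_0\rarrow A\rarrow A^n$.
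 Applying $\Hom_A({-},F)$ to it, we obtain $H_0F=F[\ann_AH_0]$.
 Since $I\subset\ann_AH_0$, the module $F[I]/HF$ is a quotient of
$$
 F[I]/F[\ann_AH_0]\,\cong\,\Hom_A((\ann_AH_0)/I,\>F).
$$
 For every prime $\p\ne\n$, we have
$(\ann_AH_0)_\p=\ann(\ann I_\p)=I_\p$, as $A_\p$ is dual.
 Thus $(\ann_AH_0)/I$ has finite length, and so does its Matlis dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherent-main}]
 Let $0\ne c\in\n$, \ $A=S/cS$, and $F=E[c]$.
 A nonmaximal prime ideal of $\widehat S$ containing $c$ has height one.
 So the localization of $\widehat A=\widehat S/c\widehat S$ at any
nonmaximal prime is a proper quotient of a discrete valuation ring,
which is a dual ring.
 By Lemma~\ref{coherent-lemma}, the ring
$\widehat\Lambda=\widehat A\ltimes F$ is coherent.
 It is faithfully flat over $\Lambda=A\ltimes F$.
 For a finitely generated ideal $J\subset\Lambda$, the module
$\widehat\Lambda\ot_\Lambda J\cong J\widehat\Lambda$ is finitely
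presented, hence so is~$J$.
 Thus $\Lambda$ is coherent, and Corollary~\ref{transfer} applies.
\end{proof}

\Section{Power Series Examples} \label{examples-secn}

 We now specialize the preceding results to rings of formal and
algebraic power series.

\begin{thm} \label{power-series}
 Let $d\ge2$, and let $k$ be either an arbitrary field of characteristic
zero, or the field of rational functions in\/ $2^{\aleph_0}$ variables
over\/~$\boF_p$.
 Then there is a local reflexive domain $R$ of Krull dimension $d$ whose
maximal ideal is generated by $d$ elements and whose integral closure is
$k[[x_1,\dotsc,x_d]]$.
 For $d=2$, the domain $R$ is coherent.
 In particular, the integral closure of a coherent local reflexive
domain need not be a Pr\"ufer domain.
\end{thm}

\begin{proof}
 Put $S=k[[x_1,\dotsc,x_d]]$, and let $Q$ be its field of fractions.
 In characteristic zero, $Q$ has enough derivations because it is
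uncountable.
 If $k=\boF_p(t_\alpha\mid\alpha<2^{\aleph_0})$, then $|Q|=2^{\aleph_0}$.
 The derivations $\partial/\partial t_\alpha$ act on the coefficients of
power series and extend to~$Q$.
 Hence the elements $dt_\alpha\in\Omega_Q$ are linearly independent, and
$Q$ has enough derivations in this case, too.

 Let $R\subset S$ be a subring associated with the injective envelope
of~$k$.
 Since $S$ is normal, Theorem~\ref{construction}(a) shows that $S$ is
the integral closure of $R$ and $\dim R=d$.
 The remaining assertions follow from
Theorems~\ref{noetherian-main}(b,d) and~\ref{coherent-main}.
\end{proof}

\begin{thm} \label{countable}
 There is a countable coherent local divisorial domain whose integral
closure is a regular Noetherian local ring of dimension\/~$2$.
\end{thm}

\begin{proof}
 Let $k=\boQ(t_1,t_2,\dotsc)$, and let $S$ be the Henselization of
$k[x,y]_{(x,y)}$.
 This is a countable regular local ring with the completion
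$\widehat S=k[[x,y]]$.
 Its field of fractions has enough derivations by
Example~\ref{enough-derivations}.
 Let $R\subset S$ be a subring associated with the injective envelope
of~$k$.
 Then $R$ is countable and local with the integral closure~$S$, and it
is coherent by Theorem~\ref{coherent-main}.
 It remains to check the condition of Theorem~\ref{noetherian-main}(c).

 The Henselization of an excellent local ring is excellent, and
the completion of an excellent Henselian local domain is
a domain~\cite[18.7.6 and~18.9.2]{EGA}.
 Applying the latter fact to $S/fS$, we see that every prime element
$f\in S$ remains prime in~$\widehat S$.

 Let $I\subset\widehat S$ be an ideal containing an element
$0\ne c\in S$.
 Both $S$ and $\widehat S$ are factorial.
 Write $I=gI'$, where $g$ is the greatest common divisor of the elements
of~$I$.
 The ideal $I'$ is not contained in any prime of height one.
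 So it contains a power of the maximal ideal, and is therefore generated
by elements of~$S$.
 The element $g$ divides $c$, so up to a unit it is a product of prime
factors of $c$ in~$S$.
 Thus $I$ is generated by elements of~$S$, as required.
\end{proof}

\begin{rems}
 (1)~The domain of Theorem~\ref{countable} is not reflexive, by
Theorem~\ref{noetherian-main}(b), since the countable discrete valuation
ring $S/xS$ is not complete.

\smallskip
 (2)~The same examples refute several weaker forms of a positive answer
to Heinzer's question.
 By Theorem~\ref{construction}(a), the spectrum of a reflexive domain
need not be a tree.
 By Theorem~\ref{noetherian-main}(a), a localization of a reflexive
domain can be a regular Noetherian local ring of any positive dimension.
 A divisorial domain is an m-canonical ideal of itself in the sense
of~\cite{HHP}, so the existence of such an ideal does not make
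the integral closure a Pr\"ufer domain, either.

\smallskip
 (3)~All our counterexamples have Krull dimension at least~$2$.
 We do not know whether the integral closure of a one-dimensional
divisorial domain is always a Pr\"ufer domain.
\end{rems}

\bigskip
\end{document}
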